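\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\pagestyle{plain}

\title{\bf Optimal Stability of Solitons, Peakons and Cuspons \\
in the Camassa--Holm Shallow Water Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We maximize the Camassa--Holm Hamiltonian at fixed momentum $P$ over the whole
space $H^1(\R)$, for every real value of the dispersion parameter $\kappa$. The
maximizer is the smooth soliton for $\kappa>0$, the peakon for $\kappa=0$ and the
cuspon for $\kappa<0$. For an arbitrary trial function we bound the squared relative
distance $D$ from the maximizer by the relative energy deficit $\Delta$:
\[
D\le \frac{C\Delta}{\zeta+\Delta^{1/2}}\quad(\kappa\ge0),\qquad
D\le C\left(\Delta^{1/2}+(\zeta\Delta)^{1/3}\right)\quad(\kappa\le0).
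\]
Here $C$ is a numerical constant and $\zeta$ is comparable to
$\min(1,|\kappa|/\sqrt P)$. Both bounds are optimal in $\Delta$ and $\zeta$ together.
It follows that a perturbation of size $\epsilon$ stays for all time within
$O(\epsilon)$ of the orbit of a soliton, $O(\epsilon^{1/2})$ of that of a peakon, and
$O(\epsilon^{1/3})$ of that of a cuspon. We prove that each of these rates is attained
by solutions of the equation.
\end{abstract}

\section{Introduction}

The equation of Camassa and Holm \cite{CH},
\begin{equation}
u_t+\kappa u_x-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}, \label{ch}
\end{equation}
has a one-parameter family of positive solitary waves for each $\kappa$. Their crests
are smooth for $\kappa>0$, have a corner for $\kappa=0$, and have a cusp for
$\kappa<0$ \cite{Le}.

Cooper and Shepard \cite{CS} approximated these waves for $\kappa\ge0$ by extremizing
the Hamiltonian at fixed momentum $P$ among the functions
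$A\exp(-\beta|x-q|^{2n})$. They recovered the peakon, and showed that the speed of the
exact wave has the form $P^{1/2}F(z)$ with $z=\kappa/\sqrt P$. Their method does not
say how far a trial function is from the true wave.

Later work approached that question through orbital stability. The peakon is a
constrained extremizer \cite{CM,CS1}. Constantin and Strauss \cite{CS1} showed that an
$H^1$ perturbation of size $\epsilon$ stays within $O(\epsilon^{1/4})$ of its orbit,
and Gao, Liu and Wong \cite{GLW} carried this bound through wave breaking. For fixed
$\kappa>0$, orbital stability was proved in \cite{CS2} by a local spectral argument,
which degenerates as $\kappa\to0$. Asymptotic stability is treated in \cite{Mo,CLLW}.
Very recently Palacios \cite{Pa} proved that cuspons are the constrained maximizers for
$\kappa<0$ and are orbitally stable. His proof of stability is by compactness and gives
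no rate.

In this paper we obtain the optimal error bound for the variational problem, for all
trial functions and all real $z$, with one numerical constant (Theorem 1). It is a
stability inequality of the type of Bianchi and Egnell \cite{BE}, but its power of the
distance changes from $2$ to $4$ to $6$ as $z$ passes through zero. We then deduce
orbital stability with optimal exponents (Theorem 2). The main new points are the rate
for cuspons, its optimality, and the exact form of the transition at $z=0$. The linear
rate at a fixed $\kappa>0$ is the one expected from \cite{CS2}, and the upper bound at
$\kappa=0$ needs only the identities of \cite{CS1}. Our starting point, completing a
square on each side of the maximum, is not new either. It goes back to Sz.-Nagy
\cite{Na}, and was used for (\ref{ch}) in \cite{CS1} when $\kappa=0$ and in \cite{Pa}
when $\kappa<0$.

The conserved Hamiltonian and momentum are
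\begin{equation}
H(u)=\frac12\int(u^3+uu_x^2+\kappa u^2)\,dx,\qquad
P(u)=\frac12\int(u^2+u_x^2)\,dx .
\end{equation}
(The coefficient $1/3$ of $u^3$ in Eq.~(5) of \cite{CS} is a misprint.) Thus $P^{1/2}$
is a Hilbert norm on $H^1=H^1(\R)$, with inner product $\langle\cdot,\cdot\rangle$, and
$\sup u^2\le P(u)$. We measure distances up to translation:
\[
d(u,w)^2=\inf_{q\in\R}P\big(u-w(\cdot-q)\big).
\]
We write $\|\cdot\|$ for the $L^2$ norm. The letter $C$ denotes positive numerical
constants, and $a\approx a'$ means $C^{-1}a'\le a\le Ca'$.

\section{Variational Method}

Let $k=|\kappa|$ and $\kappa_\pm=\max(\pm\kappa,0)$. To an amplitude $A$ we associate
\[
c=A+\kappa_+,\qquad b=c-\kappa=A+\kappa_-,\qquad \zeta=\frac{k}{A+k}.
\]
The solitary wave $\phi_A$, of speed $c$, is even, has $\phi_A(0)=A$, decreases
strictly to zero on $x>0$, and satisfies there
\begin{equation}
(c-\phi_A)\phi_A'^2=\phi_A^2(b-\phi_A). \label{prof}
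\end{equation}
Taking $t=A-\phi_A$ as the variable of integration gives
\begin{equation}
\Pi(A):=P(\phi_A)=\int_0^A\frac{(A-t)(2t+k)}{\sqrt{t(t+k)}}\,dt
=2\int_0^A\sqrt{t(t+k)}\,dt . \label{Pi}
\end{equation}
Since $\Pi'(t)/\sqrt t$ is nondecreasing and $\Pi'(t)/t$ is nonincreasing,
\begin{equation}
\frac32\le\frac{A\Pi'(A)}{\Pi(A)}\le2,\qquad \Pi(A)\approx A\sqrt{bc},\qquad
\left|\frac{\Pi(\lambda A)}{\Pi(A)}-1\right|\ge|\lambda-1|\quad(\lambda\ge0).
\label{Pi2}
\end{equation}
By (\ref{Pi}), $\zeta$ depends only on $z=\kappa/\sqrt{\Pi(A)}$, and
$\zeta\approx\min(1,|z|)$.

Now put
\[
\Lambda_A(u)=cP(u)-H(u)=\frac12\int\left[(c-u)u_x^2+(b-u)u^2\right]dx,
\]
\[
W(A)=2\int_0^As\sqrt{(b-s)(c-s)}\,ds=\int_0^A\Pi(s)\,ds .
\]
Suppose that $u\in H^1$ has maximum $A=u(x_0)>0$, and let
$\sigma={\rm sgn}(x-x_0)$. Define
\[
g=\sqrt{c-u}\;u_x+\sigma u\sqrt{b-u}.
\]
The cross term in $g^2$ is an exact derivative on each side of $x_0$. Hence
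\begin{equation}
R(u):=\Lambda_A(u)-W(A)=\tfrac12\|g\|^2\ge0 . \label{sq}
\end{equation}
If $u\le0$ we take $A=0$, and $R(u)\ge0$ is obvious.

For $u=\phi_A$ we have $g=0$. So the energy of the solitary wave, as a function
$\mathcal H$ of its momentum, satisfies
\begin{equation}
\mathcal H(\Pi(A))=c\,\Pi(A)-W(A),\qquad \mathcal H'(\Pi(A))=c,\qquad
\mathcal H''(\Pi(A))=\frac1{\Pi'(A)} . \label{calH}
\end{equation}
For any $u\ne0$ define $A_*$ by $\Pi(A_*)=P(u)$, and set
\[
\Delta(u)=\frac{\mathcal H(P(u))-H(u)}{A_*P(u)},\qquad
D(u)=\frac{d(u,\phi_{A_*})^2}{P(u)} .
\]
With $A=\sup u$, Eqs.~(\ref{sq}) and (\ref{calH}) give
\[
\mathcal H(P(u))-H(u)=R(u)+\int_{A_*}^A\big(\Pi(s)-\Pi(A_*)\big)\,ds ,
\]
and therefore, by (\ref{Pi2}),
\begin{equation}
\Delta(u)\ge\frac{R(u)}{A_*P(u)}+\frac12\left(\frac A{A_*}-1\right)^2\ge0 .
\label{low}
\end{equation}
Thus $\phi_{A_*}$ is a global maximizer of $H$ at fixed $P$. To state how $\Delta$
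controls $D$, let
\begin{equation}
\omega_A(\theta)=
\begin{cases}
\theta/(\zeta+\theta^{1/2}), & \kappa>0,\\
\theta^{1/2}+(\zeta\theta)^{1/3}, & \kappa\le0 .
\end{cases}
\end{equation}
This function is increasing, is at least $\frac12\min(\theta,\theta^{1/2})$, and
changes by a bounded factor when $\theta$ or $A$ does.

\begin{theorem}
For every $\kappa\in\R$ and every nonzero $u\in H^1$,
\begin{equation}
D(u)\le C\,\omega_{A_*}\big(\Delta(u)\big). \label{main}
\end{equation}
Conversely, for every $\kappa\in\R$, $A>0$ and $0<\theta\le1$ there is $u\in H^1$ with
$\frac14\le P(u)/\Pi(A)\le4$, $\Delta(u)\le C\theta$ and
$D(u)\ge C^{-1}\omega_A(\theta)$.
\end{theorem}

In particular the maximizer is unique up to translation, and the energy of any trial
function, such as those of \cite{CS}, bounds its error. Reversing the signs of $u$ and
$\kappa$ reverses that of $H$, so the theorem also covers the minimum of $H$. Table 1
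lists the resulting powers.

\begin{table}[ht]
\caption{Optimal powers for a fixed wave. Here $d$ is the distance from its orbit and
$\epsilon$ is the size of the initial perturbation.}
\centering
\begin{tabular}{l|c|c|c}\hline\hline
wave & $A-\phi_A$ near the crest & deficit controls & $\sup_td$\\ \hline
soliton, $\kappa>0$ & $x^2$ & $d^2$ & $\epsilon$\\
peakon, $\kappa=0$ & $|x|$ & $d^4$ & $\epsilon^{1/2}$\\
cuspon, $\kappa<0$ & $|x|^{2/3}$ & $d^6$ & $\epsilon^{1/3}$\\ \hline\hline
\end{tabular}
\end{table}

We shall also need upper bounds for $\Delta$. Fix any $A>0$ and write $\Pi=\Pi(A)$.
Taylor's formula for $\mathcal H$, with (\ref{Pi2}) and (\ref{calH}), shows that
\begin{equation}
\Delta(u)\le C\left[\frac{|\Lambda_A(u)-W(A)|}{A\Pi}
+\left(\frac{P(u)}\Pi-1\right)^2\right]
\quad\mbox{if }\ \tfrac14\le\frac{P(u)}\Pi\le4 . \label{up}
\end{equation}
Since $\mathcal H(P(u))-H(u)$ is minimal at $\phi_A$, the first variation of
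$\Lambda_A$ vanishes there. As $\Lambda_A$ is cubic,
\begin{equation}
\Lambda_A(\phi_A+v)-W(A)=\frac12\int\left[(c-\phi_A-v)v_x^2-2\phi_A'vv_x
+(b-3\phi_A-v)v^2\right]dx . \label{tay}
\end{equation}

\section{Distance from the solitary wave}

We first compare $u$ with the wave of the same height.

\begin{lemma}
Let $u\in H^1$, $\max u=A>0$, and
$E=R(u)/(A\Pi(A))+(P(u)/\Pi(A)-1)^2$. Then
$d(u,\phi_A)^2\le C\,\Pi(A)\,\omega_A(E)$.
\end{lemma}

To prove this, move the maximum to the origin, and measure $u$ in units of $A$ and $x$
in units of $\sqrt{c/b}$. We keep the names $u$, $\phi$, $x$, $g$, and put
$\alpha=A/c$, $\beta=A/b$. Then $u\le u(0)=1$, and
\[
\frac{P}{A\sqrt{bc}}=N(u):=\frac12\int(\alpha u'^2+\beta u^2),\qquad
\frac{R}{A^2\sqrt{bc}}=\frac12\|g\|^2,
\]
where now
\[
g=\sqrt{1-\alpha u}\;u'+\sigma f(u),\qquad f(s)=s\sqrt{1-\beta s}.
\]
The profile satisfies $\phi'=-\sigma h(\phi)$ with $h(s)=f(s)/\sqrt{1-\alpha s}$. By
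(\ref{Pi2}) we may replace $E$ by the comparable quantity
\[
E=\|g\|^2+\big(N(u)-N(\phi)\big)^2 .
\]
We must find a translate of $\phi$ with $N(u-\phi(\cdot-q))\le C\omega_A(E)$.

The following identity is used several times. If $x_-<0<x_+$ and $u(x_\pm)=s_0$, then
\begin{equation}
\int_{x_-}^{x_+}\Phi(u)\,dx-\int_{\{\phi>s_0\}}\Phi(\phi)\,dx
=\int_{x_-}^{x_+}\sigma\,\frac{\Phi(u)}{f(u)}\,g\,dx , \label{null}
\end{equation}
provided $\Phi/f$ is continuous on the range of $u$ on $[x_-,x_+]$. Indeed, the part of
the right side that contains $u'$ integrates to $-2\int_{s_0}^1\Phi/h\,ds$, which is
the second term on the left. We may take $x_\pm=\pm\infty$ and $s_0=0$ if
$\Phi(s)=O(s^2)$.

\subsection*{Peakons and cuspons}

Let $\kappa\le0$, so that $\alpha=1$ and $\beta=1-\zeta$. We show that
\begin{equation}
N(u-\phi)\le N(u)-N(\phi)+8\left(\zeta\|g\|^2\right)^{1/3}, \label{cusp}
\end{equation}
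which proves Lemma 1 in this case. For $x\ne0$,
\[
\phi''=\beta\phi+\Theta'(\phi),\qquad \Theta(s)=\frac{\zeta s^2}{2(1-s)} .
\]
Let $v=u-\phi$. Since $v(0)=0$, near the origin we have $|v|=O(|x|^{1/2})$, while
$\phi'=O(|x|^{-1/3})$ and $\Theta'(\phi)=O(|x|^{-4/3})$. Integration by parts on each
half-line therefore leaves no boundary term, and
\begin{equation}
N(v)=N(u)-N(\phi)+\int\Theta'(\phi)\,v\,dx . \label{exp}
\end{equation}
For $\zeta=0$ this is the identity of \cite{CS1}, and (\ref{cusp}) follows.

For $\zeta>0$ we approximate $\Theta$ by functions that are convex and $C^1$ on
$(-\infty,1]$:
\[
\Theta_\tau(s)=\frac{\zeta s_+^2}{2(1+\tau-s)},\qquad \tau>0 .
\]
For $0\le s<1$ and $t=1-s$,
\[
0\le\Theta'-\Theta_\tau'=\frac\zeta2\left[\frac1{t^2}
-\frac{(1+\tau)^2}{(t+\tau)^2}\right]\le\frac{\zeta\tau s}{t^2(t+\tau)},
\qquad h(s)\ge s\sqrt{\zeta/t}.
\]
Because $v\le1-\phi$, it follows that
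\begin{equation}
\int(\Theta'-\Theta_\tau')(\phi)\,v\,dx
\le2\sqrt\zeta\,\tau\int_0^\infty\frac{dt}{\sqrt t\,(t+\tau)}=2\pi\sqrt{\zeta\tau}.
\label{c1}
\end{equation}
Next let $\Psi(s)=\zeta s_+^2/(1+\tau-s)^2$ and $I=\int\Psi(u)\,dx$. From
$1-\beta s\ge\zeta$ we get $|\Theta_\tau/f|\le\frac12\sqrt\Psi$ and
$|\Psi/f|\le\sqrt\Psi/\tau$. Convexity and (\ref{null}) give
\begin{equation}
\int\Theta_\tau'(\phi)\,v\,dx\le\int\big(\Theta_\tau(u)-\Theta_\tau(\phi)\big)\,dx
\le\tfrac12\|g\|\sqrt I . \label{c2}
\end{equation}
Applying (\ref{null}) to $\Psi$ gives $I\le\int\Psi(\phi)\,dx+\|g\|\sqrt I/\tau$.
Moreover
\[
\int\Psi(\phi)\,dx\le2\sqrt\zeta\int_0^\infty\frac{\sqrt t\,dt}{(t+\tau)^2}
=\pi\sqrt{\zeta/\tau},
\]
so $I\le2\pi\sqrt{\zeta/\tau}+\|g\|^2/\tau^2$. Choose
$\tau=\|g\|^{4/3}\zeta^{-1/3}$, or let $\tau\to0$ if $g=0$. The sum of (\ref{c1}) and
(\ref{c2}) is then at most
$(2\pi+\frac12\sqrt{2\pi+1})(\zeta\|g\|^2)^{1/3}$. With (\ref{exp}) this proves
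(\ref{cusp}).

\subsection*{Smooth solitons}

Let $\kappa>0$, so that $\beta=1$ and $\alpha=1-\zeta$. The peakon
$\varphi=e^{-|x|/\sqrt\alpha}$ satisfies $N(w-\varphi)=N(w)-\sqrt\alpha$ whenever
$w(0)=1$. Also, by (\ref{Pi}),
\[
N(\phi)=2\int_0^1\sqrt{t(\alpha t+\zeta)}\,dt\le1+\tfrac12\zeta
\le\sqrt\alpha+\tfrac32\zeta .
\]
Hence $N(u-\phi)\le2N(u-\varphi)+2N(\phi-\varphi)\le2\sqrt E+6\zeta$. This proves
Lemma 1 when $E\ge\epsilon_0\zeta^2$, where $\epsilon_0\le1$ is a numerical constant
fixed below.

From now on $E<\epsilon_0\zeta^2$, and we need the bound $CE/\zeta$. The maximum of $u$
no longer gives an accurate enough translation, so we treat the flanks and the crest
separately. Write
\[
h(s)=s\,r(s),\qquad r(s)=\sqrt{\frac{1-s}{1-\alpha s}},\qquad
G=u'+\sigma h(u)=\frac g{\sqrt{1-\alpha u}} .
\]
Since $1-\alpha s=\zeta+\alpha(1-s)$, we have
$\|G\|^2\le E/\zeta\le\epsilon_0\zeta$. From
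$\phi''=\phi r(\phi)^2-\frac12\zeta\phi^2(1-\alpha\phi)^{-2}$, together with
$\int\phi''=0$ and $\int\phi r(\phi)^2\le2$, we obtain $\int|\phi''|\le4$ and
\begin{equation}
|\phi'|\le1,\qquad \|\phi'\|\le1,\qquad |\phi''|\le2/\zeta,\qquad
\|\phi''\|^2\le8/\zeta . \label{phib}
\end{equation}
Let $s_0=1-\zeta/2=\phi(L)$, with $L>0$. On $[s_0,1]$ we have
$h(s)\approx\sqrt{(1-s)/\zeta}$, and therefore
\begin{equation}
L\le C\zeta,\qquad |y|\le C\zeta|\phi'(y)|\quad\mbox{for }|y|\le L . \label{core}
\end{equation}
Let $x_-<0<x_+$ be the points nearest to the origin at which $u=s_0$. Put
\[
\phi_\pm(x)=\phi(x-x_\pm\pm L),\qquad \lambda=x_+-x_--2L ,
\]
so that $\phi_\pm(x_\pm)=u(x_\pm)$ and $\phi_+=\phi_-(\cdot-\lambda)$.

{\it The flanks.} On $[x_+,\infty)$ the function $v=u-\phi_+$ vanishes at $x_+$ and
solves
\[
v'+av=G,\qquad
a=r(u)-\frac{\zeta\phi_+}{(1-\alpha u)(1-\alpha\phi_+)(r(u)+r(\phi_+))} .
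\]
On this half-line $r(\phi_+)^2\ge1/3$. Thus $\phi_+\le e^{-(x-x_+)/2}$, and
\begin{equation}
1-\alpha\phi_+\ge1-\phi_+\ge C^{-1}\min(1,\zeta+x-x_+). \label{gap}
\end{equation}
The weight $w=\zeta\phi_+(1-\alpha\phi_+)^{-2}$ satisfies
\[
\int_{x_+}^\infty w\,dx\le\sqrt3\,\zeta\int_0^1\frac{ds}{(1-\alpha s)^2}=\sqrt3 .
\]
As long as $|v|\le\frac12(1-\phi_+)$, we have $\frac15\le r(u)^2\le\frac32$ and
$1-\alpha u\ge\frac12(1-\alpha\phi_+)$. Consequently $a\ge\frac13-Cw$ and
$|a|\le C/(1-\alpha\phi_+)$, and
\begin{equation}
|v(x)|\le C\int_{x_+}^xe^{-(x-y)/3}|G(y)|\,dy
\le C\sqrt{\epsilon_0\zeta}\,\min(1,\sqrt{x-x_+}). \label{duh}
\end{equation}
By (\ref{gap}) the last expression is at most $\frac14(1-\phi_+)$ once $\epsilon_0$ is
fixed small enough. By continuity, (\ref{duh}) then holds for all $x\ge x_+$. Young's
inequality and Hardy's inequality give
$\int_{x_+}^\infty v^2(1+(x-x_+)^{-2})\,dx\le C\|G\|^2$. Using (\ref{gap}) and the
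equation for $v$, we conclude that
\begin{equation}
\int_{x_+}^\infty\left[v'^2+\frac{v^2}{(1-\alpha\phi_+)^2}\right]dx
\le C\|G\|^2\le\frac{CE}\zeta . \label{flank}
\end{equation}
The same holds for $u-\phi_-$ on $(-\infty,x_-]$.

{\it The length of the crest.} The momentum constraint controls $\lambda$. Let now
$\Theta(s)=\zeta s^2/(2(1-\alpha s))$, so that $\alpha h^2=s^2-2\Theta$ and
$\Theta(1)=\frac12$. Completing the square in $N$ gives
\[
N(u)-N(\phi)=\frac\alpha2\|G\|^2+\int\Theta(u)\,dx-\int\Theta(\phi)\,dx .
\]
So the two integrals differ by at most $2\sqrt E$. For $-\frac12\le s\le1$ we have
$|\Theta'(s)|\le2\zeta|s|(1-\alpha s)^{-2}$. By (\ref{flank}), the bound on $\int w$
and the Cauchy--Schwarz inequality,
\[
\int_{x_+}^\infty|\Theta(u)-\Theta(\phi_+)|\,dx
\le C\zeta\int_{x_+}^\infty\frac{\phi_+|v|+v^2}{(1-\alpha\phi_+)^2}\,dx\le C\sqrt E ,
\]
and likewise on the left flank. On the crest we use (\ref{null}) with
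$\Phi=\frac12-\Theta$, for which $0\le\Phi/f\le C\zeta^{-1/2}$ on $[s_0,1]$. It gives
\[
\left|\int_{x_-}^{x_+}\Theta(u)\,dx-\int_{-L}^L\Theta(\phi)\,dx-\frac\lambda2\right|
\le C\sqrt{(2L+|\lambda|)E/\zeta}.
\]
Together these estimates yield $|\lambda|\le C\sqrt E+C\sqrt{|\lambda|E/\zeta}$. Since
$E\le\zeta^2$,
\begin{equation}
|\lambda|\le C\sqrt E\le C\zeta . \label{lam}
\end{equation}

{\it The shape of the crest.} On $[x_-,x_+]$ write $u=\phi(\psi)$, with $|\psi|\le L$
and $\sigma\psi\ge0$. Then $u'=\phi'(\psi)+G$. The quantity $\psi^2$ is a $C^1$
function of $u\in[s_0,1]$, with derivative $2\psi/\phi'(\psi)$. Hence $\psi^2$ and
$\psi^3=\sigma(\psi^2)^{3/2}$ are absolutely continuous in $x$, and by (\ref{core})
\[
\tfrac12(\psi^2)'=\psi+\tilde G,\qquad \tfrac13(\psi^3)'=\psi(\psi+\tilde G),
\qquad |\tilde G|\le C\zeta|G| .
\]
Put $y=x-x_--L$ and $\eta=\psi-y$, so that $\phi_-=\phi(y)$, $\eta(x_-)=0$ and
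$\eta(x_+)=-\lambda$. The function
\[
B=\tfrac13(2\psi^3-3\psi^2y+y^3)=\tfrac13\eta^2(2\psi+y)
\]
satisfies $B'=\eta^2+2\eta\tilde G$. Integrating, and using (\ref{core}) and
(\ref{lam}), we find
\[
\int_{x_-}^{x_+}\eta^2\,dx\le\tfrac23\lambda^2(3L+|\lambda|)
+4\int_{x_-}^{x_+}\tilde G^2\,dx\le C\zeta E .
\]
By (\ref{phib}), $|u-\phi_-|\le|\eta|$ and $|u'-\phi_-'|\le|G|+2|\eta|/\zeta$. The
squared $H^1$ norm of $u-\phi_-$ on the crest is therefore at most $CE/\zeta$.

Finally, (\ref{phib}) and (\ref{lam}) bound the squared $H^1$ norm of $\phi_+-\phi_-$
by $9\lambda^2/\zeta\le CE/\zeta$. With (\ref{flank}) this gives
$N(u-\phi_-)\le CE/\zeta$, and Lemma 1 is proved.

\subsection*{Waves of equal momentum}

We return to the original variables. Lemma 1 also compares two solitary waves: if
$\lambda=A/A'\in[\frac14,4]$, then
\begin{equation}
d(\phi_A,\phi_{A'})^2\le C\,\Pi(A)\,\omega_A\big((\lambda-1)^2\big). \label{two}
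\end{equation}
To see this, take $w=\lambda\phi_{A'}$. It has maximum $A$, and
$P(w-\phi_{A'})=(\lambda-1)^2\Pi(A')$ and $|P(w)/\Pi(A)-1|\le C|\lambda-1|$. Let
$\rho(t)=\sqrt{(t+\kappa_-)/(t+\kappa_+)}$. By (\ref{prof}),
$w'=-\sigma w\rho(t/\lambda)$ with $t=A-w$. The function $g$ belonging to $w$ is thus
\[
g=\sigma w\sqrt{b-w}\,\big(1-\rho(t/\lambda)/\rho(t)\big).
\]
Since $|t\rho'/\rho|\le\frac12$,
\[
R(w)\le C(\lambda-1)^2\int\phi_{A'}^2(A'+\kappa_--\phi_{A'})\,dx
=C(\lambda-1)^2W(A').
\]
As $W(A')\le CA\Pi(A)$, Lemma 1 applied to $w$ gives (\ref{two}).

We can now prove (\ref{main}). If $\Delta\ge\frac18$ it follows from $D\le2$.
Otherwise (\ref{low}) shows that $A=\sup u$ satisfies
$|A/A_*-1|\le\sqrt{2\Delta}\le\frac12$, and that $E\le C\Delta$ in Lemma 1. Then
(\ref{main}) follows from Lemma 1, (\ref{two}) and the triangle inequality.

\subsection*{Optimality}

We use two elementary facts.

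(a) If $v_n$ is bounded in $H^1$ and tends to zero uniformly, then
$\sup_q|\langle v_n,w(\cdot-q)\rangle|\to0$ for each $w\in H^1$. To see this,
approximate $w$ by a test function and integrate by parts.

(b) If $u_x\le0$ on an interval $J_1$ and $u_x\ge0$ on an interval $J_2$ to the right
of $J_1$, then for every $A$
\begin{equation}
d(u,\phi_A)^2\ge\frac12\min_{i=1,2}\int_{J_i}u_x^2\,dx . \label{valley}
\end{equation}
Indeed, each translate of $\phi_A$ either increases on $J_1$ or decreases on $J_2$.

Fix $A$ and $0<\theta\le1$. Suppose first that $\kappa\ge0$ or $\theta\ge\zeta^2$. Put
$m=\frac12\omega_A(\theta)\le\theta^{1/2}$. With a nonzero test function $\chi$, let
\[
v_n=a_nn^{-1/2}\chi(nx)\quad\mbox{if }\kappa\le A,\qquad
v_n=a_nn^{-1/2}\chi(x/n)\quad\mbox{if }\kappa>A,
\]
where $a_n>0$ is chosen so that $u_n=\phi_A+v_n$ has momentum $(1+m)\Pi(A)$. By (a),
$P(v_n)\to m\Pi(A)$ and $\liminf D(u_n)\ge m/(1+m)$. By (\ref{tay}),
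\[
\Lambda_A(u_n)-W(A)\to\min(\kappa_+,A)\,m\,\Pi(A).
\]
The limit vanishes for $\kappa\le0$. For $\kappa>0$ it is at most
$2\zeta mA\Pi(A)\le\theta A\Pi(A)$. So (\ref{up}) gives $\Delta(u_n)\le C\theta$ for
large $n$, as required.

Suppose now that $\kappa<0$ and $\theta<\zeta^2$. In the scaled variables of Lemma 1 we
fold the tip of the cusp downwards:
\[
u=\min\big(\phi,\,2(1-\tau)-\phi\big),\qquad
\tau=\tfrac14(\theta^2/\zeta)^{1/3}<\zeta/4 .
\]
On $J=\{\phi>1-\tau\}$ we have $\phi'^2\approx\zeta/(1-\phi)$. Hence
$|J|\approx\theta/\zeta$ and
$\int_J\phi'^2\approx(\zeta\theta)^{1/3}\approx\omega_A(\theta)$. Also
$u'^2=\phi'^2$, $\phi/2\le u\le\phi$ and $\phi-u\le2\tau$. The scaled $\Lambda_A$ and
$N$ therefore change by at most $C\tau(|J|+\int_J\phi'^2)\le C\theta$, and (\ref{up})
gives $\Delta(u)\le C\theta$. Applying (\ref{valley}) to the two halves of $J$ gives
$D(u)\ge C^{-1}\omega_A(\theta)$. This completes the proof of Theorem 1.

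\section{Exact scaling laws for perturbed waves}

We now turn to the dynamics. Solutions of (\ref{ch}) may break, and we continue them by
the conservative flow of Holden and Raynaud \cite{HR}. The properties we need are
collected in \cite[Sec.~2.1]{Pa}, where our $\kappa$ is written $2\kappa$.

For $u_0\in H^1$ the flow gives $u(t)\in H^1$ and a measure
$\mu(t)\ge(u^2+u_x^2)\,dx$, with equality at $t=0$ and for almost every $t$. The
pressure is $p=\frac14e^{-|x|}*(\mu+(u^2+2\kappa u)\,dx)$. The characteristics
$y(t,\xi)$ are Lipschitz and nondecreasing in $\xi$ and cover the line, and
$y(0,\xi)+\mu(0)((-\infty,y(0,\xi)))=\xi$. The measure $\mu$ is the image under $y$ of
a density $e\,d\xi$. With $U=u(t,y)$, $\hat p=p(t,y)$ and a bounded function $Q$,
\begin{equation}
\begin{gathered}
y_t=U,\qquad U_t=-Q,\qquad e_t=(U^3+\kappa U^2-2\hat pU)_\xi,\\
\hat p_\xi=Qy_\xi,\qquad Q_\xi=(\hat p-\tfrac12U^2-\kappa U)y_\xi-\tfrac12e .
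\end{gathered} \label{lag}
\end{equation}
The quantities $\int e\,d\xi$ and $\int(Ue+\kappa U^2y_\xi)\,d\xi$ are conserved
\cite[Prop.~2.1]{Pa}. For the second, (\ref{lag}) shows that the time derivative of the
integrand is $(Q^2-\hat p^2-\hat pU^2+\frac34U^4+\kappa U^3)_\xi$. Thus
$P(u(t))\le P(u_0)$ for all $t$, and $P$ and $H$ have their initial values for almost
every $t$. Since $y_t$ and $U_t$ are bounded and $u(t)$ is uniformly H\"older
continuous, $u(t)$ is continuous in $t$ in the supremum norm.

\begin{theorem}
Let $\kappa\in\R$, $A>0$ and $0<\epsilon\le\frac12$. If
\begin{equation}
P(u_0-\phi_A)\le\epsilon^2(1-\zeta)\,\Pi(A), \label{data}
\end{equation}
then for all $t\ge0$
\begin{equation}
\frac{d(u(t),\phi_A)}{\sqrt{\Pi(A)}}\le C
\begin{cases}
\epsilon/\sqrt{\zeta+\epsilon}, & \kappa\ge0,\\
\epsilon^{1/2}+\zeta^{1/6}\epsilon^{1/3}, & \kappa\le0 .
\end{cases} \label{dyn}
\end{equation}
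Let $\nu=1$, $\frac12$ or $\frac13$ according as $\kappa>0$, $\kappa=0$ or $\kappa<0$.
There is $c_0=c_0(\kappa,A)>0$ such that, for every sufficiently small $\epsilon$, some
solution satisfying (\ref{data}) has $\sup_td(u(t),\phi_A)\ge c_0\epsilon^\nu$.
\end{theorem}

Let us first prove (\ref{dyn}). Write $\Pi=\Pi(A)$ and $v=u_0-\phi_A$. We have
$\frac14\le P(u_0)/\Pi\le\frac94$ and $|P(u_0)/\Pi-1|\le3\epsilon$, so
$|A_*/A-1|\le3\epsilon$ by (\ref{Pi2}). Since $\sup v^2\le P(v)$,
$\|\phi_A'\|^2\le2\Pi$ and $\sqrt\Pi\le C(A+k)$, Eq.~(\ref{tay}) gives
\[
|\Lambda_A(u_0)-W(A)|\le C(A+k)P(v)\le C\epsilon^2A\Pi .
\]
By (\ref{up}), $\Delta(u(t))=\Delta(u_0)\le C\epsilon^2$ for almost every $t$. For
these times Theorem 1 and (\ref{two}) give
$d(u(t),\phi_A)^2\le C\Pi\,\omega_A(\epsilon^2)$, which is (\ref{dyn}). At every time,
\[
d(u(t),\phi_A)^2\le P(u_0)+\Pi-2\sup_q\langle u(t),\phi_A(\cdot-q)\rangle ,
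\]
with equality for almost every $t$. The right side is continuous in $t$ by (a), so
(\ref{dyn}) holds for all $t$.

It remains to prove the lower bounds. For $\kappa>0$ it suffices to take
$u_0=(1+\epsilon\sqrt{1-\zeta})\phi_A$ and $t=0$.

For $\kappa=0$ we use the two-peakon solution
$u=p_1e^{-|x-q_1|}+p_2e^{-|x-q_2|}$ of \cite{CH}, which is a conservative solution
\cite{HR2}. With $q=q_2-q_1>0$,
\[
\dot q=(p_2-p_1)(1-e^{-q}),\qquad \dot p_2=-\dot p_1=p_1p_2e^{-q},
\]
and $\gamma=p_1p_2(1-e^{-q})$ is constant. Start from $p_1=A$, $p_2=\epsilon A$,
$q_1=0$ and $q=\log2$. Then (\ref{data}) holds and $\gamma=\epsilon A^2/2$. While
$p_1>p_2$, the separation $q$ decreases and $\dot p_2\ge\gamma/2$. So $p_1=p_2$ at some
finite time, and at that time
\[
d(u,\phi_A)^2=P(u)+A^2-2A\max u\ge P(u)-(\max u)^2=p_1^2(1-e^{-2q})\ge\epsilon A^2/2 .
\]

For $\kappa<0$ we make two neighbouring groups of characteristics break in the reverse
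of their natural order. This creates a valley to which (\ref{valley}) applies. Put
$V=U^2+\kappa U-\hat p$ and $Z=e-U^2y_\xi$. By (\ref{lag}),
\[
(y_\xi)_t=U_\xi,\qquad (U_\xi)_t=\tfrac12Z+Vy_\xi,\qquad Z_t=2VU_\xi .
\]
Label the characteristics by their initial position $x$, so that this linear system has
initial data $(1,u_0',u_0'^2)$. Its solution, for almost every $x$, is given by
$y_x=X^2$, $U_x=XY$, $Z=Y^2$, where
\begin{equation}
X_{tt}=\tfrac12VX,\qquad Y=2X_t,\qquad X(0)=1,\qquad Y(0)=u_0'(x). \label{hill}
\end{equation}
For all data with $P(u_0)\le4\Pi$, the quantities $|U|$, $|V|$ and $|p_x|$ are bounded
by a number $V_0$ that depends only on $\kappa$ and $A$.

Since $\phi_A'\to-\infty$ as $x\downarrow0$, we can fix $x_0>0$ with
$S=-\phi_A'(x_0)$ as large as we wish. Put $T=4/S$. For any coefficient
$|V|\le V_0$, let $X_1,X_2$ be the solutions of $X_{tt}=\frac12VX$ with data $(1,0)$
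and $(0,1)$. We take $S$ so large that, on $[0,T]$,
\[
|X_1-1|+T|\dot X_1|+T^{-1}|X_2-t|+|\dot X_2-1|\le\tfrac1{100}.
\]
Whenever $|u_0'(x)+S|\le S/10$, the solution of (\ref{hill}) then satisfies
\begin{equation}
|X|\le2,\qquad -2S\le Y\le-S/2\qquad(0\le t\le T). \label{XY}
\end{equation}

Now take
\[
u_0=\phi_A+K\ell\,(\ell-|x-x_0|)_+,\qquad P(u_0-\phi_A)=K^2\ell^3(1+\ell^2/3),
\]
where $K$ is fixed below and $\ell$ is small depending on $K$. On
$J_1=(x_0-\ell,x_0)$ and $J_2=(x_0,x_0+\ell)$ we have $u_0'=-S\pm K\ell+O(\ell)$, with
the upper sign on $J_1$. Here and below the constants in $O(\ell)$ do not depend on
$K$. By (\ref{XY}), for $x\in J_1\cup J_2$ and $0\le t\le T$,
\[
|y(t,x)-y(t,x_0)|\le4\ell,\qquad |U(t,x)-U(t,x_0)|\le4S\ell ,
\]
and hence $V(t,x)=V(t,x_0)+O(\ell)$.

Let $X_1,X_2$ belong to the coefficient $V(t,x_0)$. The function $X_1-\frac S2X_2$
differs from $1-2t/T$ by at most $3/100$. It therefore vanishes at some
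$t_*\in[T/4,T]$, and $X_2(t_*)\ge T/5$. Variation of constants in (\ref{hill}) gives
\[
X(t_*,x)=\pm\tfrac12K\ell\,X_2(t_*)+O(\ell).
\]
Fix $K$ large enough that $X(t_*,\cdot)\ge\ell$ on $J_1$ and $X(t_*,\cdot)\le-\ell$ on
$J_2$. Then the slope $u_x(t_*,y)=Y/X$ is negative on $y(t_*,J_1)$ and positive on
$y(t_*,J_2)$, and
\[
\int_{y(t_*,J_i)}u_x^2\,dy=\int_{J_i}Y^2\,dx\ge S^2\ell/4\qquad(i=1,2).
\]
By (\ref{valley}), $d(u(t_*),\phi_A)^2\ge S^2\ell/8$. If $\ell$ is chosen to give
equality in (\ref{data}), it is comparable to $\epsilon^{2/3}$, with constants
depending on $\kappa$ and $A$. Thus $d(u(t_*),\phi_A)\ge c_0\epsilon^{1/3}$, and
Theorem 2 is proved.

The variable $z$ of \cite{CS} therefore governs the stability of the wave as well as
its speed. For small $|z|$, a soliton or cuspon obeys the peakon bound $\epsilon^{1/2}$
when $\epsilon\gtrsim|z|$, and its own bound takes over when $\epsilon\lesssim|z|$. We
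have shown that this crossover is optimal for the variational inequality. For the flow
we have shown optimality of the exponent at each fixed $\kappa$, but not of the
dependence of (\ref{dyn}) on $\zeta$.

\end{document}
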